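\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\begin{document}
\title{The critical synaptic strength for processing of information in synchronously firing networks of neurons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Abeles model a neuron answers a synchronous volley with a sigmoid firing probability. Here we determine when networks of such neurons can process information. Let each neuron have total synaptic strength at most $J$, and each synapse strength at most $a$. Over all layered architectures the critical value of $J$ is $J_*-k_*\sqrt a+o(\sqrt a)$, where $J_*$ is the threshold of the ordinary synfire chain and $k_*$ is explicit. Below this expansion every network forgets its input exponentially fast. Above it every Boolean circuit can be computed reliably with logarithmic overhead. No Gaussian approximation of the background is needed.
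\end{abstract}

Abeles \cite{abeles} proposed that the cortex transmits information by synfire chains, that is, by volleys which pass from one group of neurons to the next amid random firing. From a Gaussian description of this background Claussen \cite{claussen} derived a transfer function of sigmoid type, and concluded that volleys can be processed as by McCulloch--Pitts neurons. The shape of the response of one neuron, however, does not decide whether a signal survives many layers.

For chains with prescribed wiring, propagation and memory have been studied in detail \cite{herrmann,diesmann,tetzlaff,toyoizumi}. Closest to our question, Jahnke, Timme and Memmesheimer \cite{jahnke} obtained the critical connectivity of a randomly diluted chain from the tangent bifurcation of a mean-field map. In the theory of noisy gates \cite{neumann}, exact thresholds are known for formulas and for random layered graphs \cite{evans,makur}, and fault-tolerant neural networks have been constructed \cite{zlokapa}. For sigmoid neurons with arbitrary wiring, the best impossibility result known to us is Dobrushin's condition \cite{dobrushin}. It falls short of the synfire threshold by a constant factor, about $1.7$ for Abeles' parameters. This paper closes that gap and finds the exact first correction.

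\section{The transfer function in a Poisson background}

Let background spikes arrive at Poisson times $t_i$ with rate $\nu$. Their amplitudes $B_i$ are independent, identically distributed, bounded and nonzero, and both signs occur. At time $0$ they produce the potential $Z=\sum_{t_i<0}B_i\e^{t_i/\tau}$. A volley of total strength $y$ adds $y\e^{-t/\tau}$. With threshold $T$ and coincidence window $\Delta$, Abeles' firing rule gives
\begin{equation}
f(y)=\frac1\Delta\int_0^\Delta \Prob\bigl(Z+y\e^{-t/\tau}\ge T\bigr)\,\dd t .
\label{eq:f}
\end{equation}
The transfer function of \cite{claussen} results if $Z$ is replaced by a Gaussian variable. Without this replacement, Campbell's formula yields
\[
\ln \E\,\e^{isZ}=\nu\tau\,\E\int_0^{B}(\e^{isu}-1)\frac{\dd u}{u}.
\]
The L\'evy density is thus $k(u)/|u|$, with $k(u)=\nu\tau\Prob(B>u)$ for $u>0$ and $k(u)=\nu\tau\Prob(B<u)$ for $u<0$. Since $k$ decreases away from $0$, the law of $Z$ is self-decomposable. Such laws are unimodal \cite{yamazato}. If $k$ is nonzero on both half-lines and $k(0+)+k(0-)>2$, the density is positive, continuously differentiable, and strictly monotone on either side of its mode \cite{satoyamazato}. Here the last condition reads $\nu\tau>2$; Abeles' value is $250$.

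\begin{proposition}
Let $Z$ be Gaussian, or shot noise as above with $\nu\tau>2$, and let its mode lie below $T$. Then $f$ has the following property.
\begin{itemize}
\item[\rm(S)] $f$ is $C^2$, $0<f<1$ and $f'>0$. The derivative $f'$ increases strictly up to a point $y_I>0$ and decreases strictly beyond it.
\end{itemize}
\end{proposition}

\begin{proof}
Let $h$ be the density of $T-Z$, let $b>0$ be its mode, and put $q=\e^{-\Delta/\tau}$. Then $f'(y)=(\tau/\Delta)\int_q^1h(yu)\,\dd u$. This increases strictly for $y\le b$ and decreases strictly for $y\ge b/q$. In between,
\[
\frac{\Delta y^2}{\tau}f''(y)=\int_{qy}^{b}xh'(x)\,\dd x+\int_b^{y}xh'(x)\,\dd x .
\]
Both terms decrease strictly with $y$, so $f''$ changes sign exactly once.
\end{proof}

The limit $\Delta\to0$, where $f(y)=\Prob(Z+y\ge T)$, satisfies (S) as well.

\section{Definition of the network model}

As in \cite{claussen}, the spikes of one volley are treated as simultaneous. The assumptions are:
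\begin{itemize}
\item[(i)] The neurons form finite layers $0,1,2,\dots$ of arbitrary sizes. We write $x_i=1$ if neuron $i$ joins the volley, and $x_i=0$ otherwise. The pattern $\xi$ in layer $0$ is the input.
\item[(ii)] A neuron of a later layer receives $y_i=\sum_jA_{ij}x_j$ from the preceding layer and fires with probability $f(y_i)$.
\item[(iii)] The backgrounds are independent. Thus $x_i=1$ exactly if $\zeta_i\le f(y_i)$, with independent variables $\zeta_i$ uniform on $[0,1]$.
\item[(iv)] The weights have arbitrary signs and are restricted only by
\[
\sum_j|A_{ij}|\le J,\qquad |A_{ij}|\le a .
\]
\item[(v)] The function $f$ is fixed, has property (S), and obeys $f(y_I)<y_If'(y_I)$.
\end{itemize}
The inequality in (v) says that spontaneous firing is rare enough for a synfire chain to be bistable at some strength.

Let $\varepsilon_n(J,a)$ be the supremum of $|\Prob_\xi(x_i=1)-\Prob_{\xi'}(x_i=1)|$ over all networks, all neurons $i$ of layer $n$, and all inputs $\xi,\xi'$. The \emph{critical strength} is
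\[
J_c(a)=\sup\{J:\ \varepsilon_n(J,a)\to0\ \text{as}\ n\to\infty\}.
\]

\section{The self-consistency equation and the critical strength}

In a wide, fully connected chain a stationary volley solves $y=Jf(y)$. The function $f(y)-yf'(y)$ is positive at $0$, decreases to a negative value at $y_I$, and then increases to $f(\infty)>0$. Hence on $y>0$ the ratio $y/f(y)$ has one local maximum, below $y_I$, and one local minimum, at some $y_*>y_I$. Put
\[
p_*=f(y_*),\qquad J_*=y_*/p_*,\qquad g=J_*f,\qquad L=g'(y_I).
\]
Then $J_*$ is the familiar synfire threshold \cite{abeles,jahnke}. The map $g$ has exactly two fixed points, $y_0\in(0,y_I)$ and $y_*$, and
\begin{equation}
g'(y_0)<1=g'(y_*)<L,\qquad g(y)<y\quad\text{for } y>y_0,\ y\ne y_* .
\label{eq:g}
\end{equation}
Dobrushin's condition gives $J_c\ge J_*/L$. Our main result is the following.

\begin{theorem}
Assume {\rm(i)--(v)}. As $a\to0$,
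\begin{equation}
J_c(a)=J_*-k_*\sqrt a+o(\sqrt a),\qquad
k_*=\sqrt{\frac{2J_*(1-p_*)\ln L}{p_*}} .
\label{eq:main}
\end{equation}
More precisely, for each fixed $k>0$ and all sufficiently small $a$:
\begin{itemize}
\item[\rm(a)] Let $k>k_*$ and $J\le J_*-k\sqrt a$. In every network, two runs with arbitrary inputs and the same backgrounds differ at a given neuron of layer $n$ with probability at most $C_a\rho^n$. Here $\rho<1$ and $C_a$ do not depend on the network.
\item[\rm(b)] Let $k<k_*$ and $J\ge J_*-k\sqrt a$. Every layered circuit of $Q$ NAND gates and depth $n$ can be computed, with error probability at most $\varepsilon<1/2$, by a network of depth at most $C_an$ with at most $C_aQ\ln(Q/\varepsilon)$ neurons. Bits are represented by groups of neurons whose active fraction lies in one of two fixed disjoint intervals.
\end{itemize}
\end{theorem}

Equation (\ref{eq:main}) follows from (a) and from (b) for a chain of negations. With $W$ neurons per layer, a bit therefore survives only $O(\ln W)$ layers in case (a), even if the whole layer is read. In case (b) it survives a number of layers exponential in $W$.

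For illustration take a Gaussian background of standard deviation $\sigma$, the limit $\Delta\to0$, and Abeles' values $T=2.58\sigma$ and $a=\sigma/\sqrt{125}$.
\begin{itemize}
\item[(i)] Dobrushin's condition excludes processing below $2.51\sigma$, or $28$ synapses per neuron.
\item[(ii)] One finds $p_*\approx0.85$, $L\approx1.70$ and $J_*\approx4.25\sigma$. The ordinary chain needs about $48$ synapses.
\item[(iii)] The correction is $k_*\sqrt a\approx0.27\sigma$, which puts the best possible wiring at about $45$ synapses. This figure is only indicative, since we do not estimate the remainder in (\ref{eq:main}).
\end{itemize}

From now on we set
\[
\delta=k\sqrt a,\qquad J=J_*-\delta,\qquad g_J=Jf,\qquad
\kappa=\frac{k^2p_*}{2J_*(1-p_*)} .
\]
This suffices, because the class of admissible networks grows with $J$. The picture behind the proof is as follows. A volley near $y_*$ loses $\delta p_*$ per layer. Fluctuations of variance $aJ_*p_*(1-p_*)$ can make up for this loss, with probability about $\e^{-\kappa}$ per layer. While the volley lasts, a signal can be amplified by a factor up to $L$ per layer. The two effects balance at $\kappa=\ln L$, which is $k=k_*$.

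\section{Why does every weaker network forget?}

It is convenient to admit idealized nodes, called \emph{pools}. A pool with input $y$ emits the number $f(y)$, and its outgoing weights are exempt from the bound $a$. Fix $y_1\in(y_0,y_I)$ with $L_1:=g'(y_1)<1$, and put $\ell=\lceil a^{-3/4}\rceil$.

\begin{lemma}\label{lem:ext}
Let $0<\kappa'<\kappa$. There is a constant $C$ such that the following holds for small $a$. Consider any network of neurons and pools with nonnegative weights, in which at most one prescribed neuron per layer is forced to fire. For every state of layer $0$ and every node $i$ of layer $t$, $1\le t\le\ell$,
\[
\Prob(y_i>y_1)\le \exp\bigl(C/\sqrt a-\kappa't\bigr).
\]
\end{lemma}

\begin{proof}
Put $\mu=\delta/(aJ_*(1-p_*))$, which is of order $a^{-1/2}$, and define
\[
H(y)=\e^{\mu y}\,\mathbf 1_{\{y>y_1\}},\qquad
\chi(y)=\frac Ja\ln\bigl(1-f(y)+f(y)\e^{\mu a}\bigr).
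\]
The function $\chi$ is positive and increasing. Taylor's formula gives, uniformly in $y$,
\[
\chi(y)-\mu y=\mu\,(g(y)-y)-\mu\delta f(y)+\tfrac12\mu^2aJf(y)(1-f(y))+O(\sqrt a).
\]
The second and third terms are bounded, and at $y_*$ their sum tends to $-2\kappa+\kappa$. On $[y_1,J_*]$ the first term is nonpositive by (\ref{eq:g}), and it tends to $-\infty$ uniformly outside any neighbourhood of $y_*$. With $b=(y_1-g(y_1))/3>0$ we obtain
\begin{equation}
\sup_{y_1\le y\le J_*}\bigl(\chi(y)-\mu y\bigr)\le-\kappa+o(1),\qquad
\chi(y_1)=\mu y_1-3b\mu+O(1).
\label{eq:chi}
\end{equation}

Take a node $i$ in a layer $t\ge2$, condition on the inputs $y_j$ of the preceding layer, and write $\alpha_j=A_{ij}/J$. Forcing raises $y_i$ by at most $a$. There are two cases.

Suppose first that $\sum_{j:y_j>y_1}\alpha_j\le b/J_*$. Then $y_i$ has conditional mean at most $g(y_1)+b+a\le y_1-b$. The squared weights from neurons sum to at most $aJ_*$, so Hoeffding's inequality gives
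\[
\E H(y_i)\le\eta:=\exp\bigl(\mu J_*-2b^2/(aJ_*)\bigr).
\]

Otherwise $\sum_j\alpha_jH(y_j)\ge(b/J_*)\e^{\mu y_1}$. For an unforced neuron, convexity of the cumulant function and $A_{ij}\le a$ give $\E\,\e^{\mu A_{ij}x_j}\le\e^{\alpha_j\chi(y_j)}$. The same holds for a pool, because $\chi\ge\mu Jf$. By independence and Jensen's inequality,
\[
\E H(y_i)\le \e^{\mu a}\exp\Bigl(\sum_j\alpha_j\chi(y_j)\Bigr)
\le \e^{\mu a}\Bigl(\e^{\chi(y_1)}+\sum_{j:y_j>y_1}\alpha_j\e^{\chi(y_j)}\Bigr).
\]
By (\ref{eq:chi}) the right side is at most $(\e^{-\kappa}+o(1))\sum_j\alpha_jH(y_j)$.

In both cases $\E H(y_i)\le\e^{-\kappa'}\sum_j\alpha_jH(y_j)+\eta$. In layer $1$ we have $H\le\e^{\mu J_*}$. Iteration therefore gives the unconditional bound $\E H(y_i)\le\e^{\mu J_*-\kappa'(t-1)}+t\eta$. For $t\le\ell$ and small $a$ the second term is the smaller one. Since $H\ge1$ above $y_1$, the lemma follows.
\end{proof}

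\begin{proof}[Proof of part (a)]
We expand disagreements along paths, in the spirit of \cite{dobrushin,bergmaes}. The new point is that a path has a large gain only where the activity is high.

Let $D_i$ indicate that the two runs differ at neuron $i$. Run a third network with the same $\zeta_i$, with weights $|A_{ij}|$, and with all of layer $0$ firing. By induction its inputs $\bar y_i$ dominate the inputs $y_i,y_i'$ of both runs. Put $\Gamma(y)=L_1$ for $y\le y_1$ and $\Gamma(y)=L$ otherwise. By (S),
\begin{equation}
|f(y_i)-f(y_i')|\le\frac{\Gamma(\bar y_i)}{J_*}\sum_j|A_{ij}|D_j .
\label{eq:lip}
\end{equation}
For a path $\pi=(i_s,\dots,i_n)$ through the layers $s,\dots,n$, let $\bar y^\pi$ denote the inputs of the third network when the neurons of $\pi$ are forced to fire. Define
\[
\Omega_\pi=\prod_{t=s+1}^n\frac{|A_{i_ti_{t-1}}|}{J_*}\,\Gamma(\bar y^\pi_{i_t}).
\]
Owing to the forcing, $\Omega_\pi$ does not depend on $\zeta_{i_s}$. We integrate over this variable and use (\ref{eq:lip}). Further forcing can only increase the $\bar y$, so
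\[
\E[\Omega_\pi D_{i_s}]=\E\bigl[\Omega_\pi|f(y_{i_s})-f(y'_{i_s})|\bigr]
\le\sum_j\E[\Omega_{(j,\pi)}D_j].
\]
Repeating this down to layer $0$ gives $\E D_{i_n}\le\sum_\pi\E\,\Omega_\pi$, summed over all complete paths that end in $i_n$.

Since $k>k_*$, we can choose $\kappa'\in(\ln L,\kappa)$. Put $\rho_1=\max(L_1,L\e^{-\kappa'})<1$ and fix $\rho\in(\rho_1,1)$. Cut a fixed path into blocks of $\ell$ steps, and condition on everything before a given block. If $u$ is the last step of the block with $\bar y^\pi>y_1$, or $u=0$ if there is none, the product of the $\Gamma$ over the block is at most $L^uL_1^{\ell-u}$. By Lemma~\ref{lem:ext} its conditional mean is at most
\[
\sum_{u=0}^{\ell}L^uL_1^{\ell-u}\e^{C/\sqrt a-\kappa'u}\le(\ell+1)\e^{C/\sqrt a}\rho_1^{\ell}\le\rho^\ell
\]
for small $a$, because $\ell\sqrt a\to\infty$. The products of the factors $|A|/J_*$ sum to at most $1$ over all paths. Hence $\E D_{i_n}\le L^\ell\rho^{n-\ell}$.
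\end{proof}

\section{How can information be processed below the synfire threshold?}

We now prove part (b). The network contains many narrow chains which ignite spontaneously and, with small probability, stay active for a long time. While such a chain is active, it provides the bias that holds an amplifier at the steepest point of $f$. We work with pools first and replace them by neurons at the end.

\paragraph{Constants.}
We describe an input $y$ by its \emph{deficit} $d=y_*-y$, and put
\[
D(d)=y_*-g(y_*-d),\qquad d_I=y_*-y_I,\qquad s_I=D(d_I)/d_I .
\]
The function $D$ is bounded, with $D(0)=0$ and $D'(0)=1$. It is strictly convex on $[0,d_I]$ and strictly concave beyond. Hence $1<s_I<L$, and $D(d)/d$ rises strictly from $1$ to a maximum beyond $d_I$ and then falls strictly to $0$. If $1/v$ lies strictly between $1$ and that maximum, the map $d\mapsto vD(d)$ has three nonnegative fixed points. The middle one separates the basins of the outer ones. The outer ones have slope less than $1$, and the largest exceeds $d_I$.

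We may assume that $k$ is so close to $k_*$ that $\ln s_I<\kappa<\ln L$. Fix $\gamma\in(\kappa,\ln L)$. For small $d_u>0$ define $\omega$, $w$ and $c$ by
\begin{equation}
1-\omega=\frac{d_u}{D(d_u)},\qquad
(1-\omega)w=\frac{d_I-d_u}{D(d_I)-D(d_u)},\qquad c=\frac{d_u}{2y_*}.
\label{eq:const}
\end{equation}
As $d_u\to0$ we have $\omega\to0$ and $w\to1/s_I$. Choose $d_u$ so small that
\begin{equation}
0<\ln(1/w)<\kappa,\qquad (1-\omega)L>\e^{\gamma},\qquad (1-\omega)g(y_1)+\omega J_*\le y_1,
\label{eq:choice}
\end{equation}
and that the description above applies to $v=1-\omega$ and to $v=(1-\omega)w$. Call the largest fixed points of these two maps $d_+$ and $d_F$, so that $d_I<d_F<d_+$. Put
\[
\theta_1=\frac{d_I-d_u}{wD(d_F)},\qquad\theta_2=1-2c-\theta_1 .
\]
Both are positive, since $\theta_1=(1-\omega)(d_I-d_u)/d_F<1-d_u/d_I<1-2c$. Finally choose an integer $m\ge2$ and an $\epsilon>0$ such that, for small $a$,
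\begin{equation}
c\,\bigl[(1-\omega)g_J'(y)\bigr]^m\ge\e^{\gamma m}\qquad\text{whenever }|y-y_I|\le\epsilon .
\label{eq:m}
\end{equation}
None of these constants depends on $a$.

\paragraph{The module.}
A module has layers $0,\dots,M$, where $M=t_0+t_1$ and $t_1=m\lceil a^{-2}\rceil$. The constant $t_0$ and an integer $n_0$ will be fixed in Lemma~\ref{lem:level}. Put $n_t=\lceil n_0w^{-t}\rceil$ and $N=n_{t_1}$. Pools are denoted by their inputs.
\begin{itemize}
\item[(i)] The \emph{reference} is a fully connected chain of $K=\lceil J/a\rceil$ neurons per layer, with weights $J/K$. Its neurons in layer $0$ have no input. Let $Y_t$ be the input it delivers to layer $t$. The reference is \emph{good} if $|Y_t-y_*|\le a^{1/4}$ for $1\le t\le M$.
\item[(ii)] The \emph{latch} is the chain of pools $\lambda_1=Y_1$, $\lambda_t=(1-\omega)g_J(\lambda_{t-1})+\omega Y_t$. It is \emph{set} if $\lambda_M>y_1$.
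\item[(iii)] A module of generation $s\ge1$ has $N$ \emph{children}. These are separate modules of generation $s-1$, whose last layer coincides with its layer $0$. Every module ends with an output pair of pools $(U,V)$.
\item[(iv)] The layers $1,\dots,t_0$ contain the \emph{collector}, which is described in the appendix. It reads only the reference and the children's latches, and it produces a pool $F_S$ for each set $S$ of $n_0$ children. Meanwhile the pair of each child is carried along by
\begin{equation}
(U,V)\mapsto\bigl(c\,[g_J(U)-g_J(V)],\,0\bigr).
\label{eq:carry}
\end{equation}
In layer $t_0$, the input $U_S$ is the mean of the first components in (\ref{eq:carry}) over the children in $S$, and $V_S=0$.
\item[(v)] The layers $t_0+t$, $1\le t\le t_1$, form the \emph{amplifier}. They contain pools $F_S,V_S,U_S$ for each set $S$ of $n_t$ children. Write $\langle\cdot\rangle$ for the average, in the preceding layer, over the subsets of $S$ of size $n_{t-1}$, and $Y$ for the current reference input. The \emph{common rule} is
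\begin{equation}
X_S=(1-\omega)\langle g_J(X)\rangle+\omega Y,\qquad X=F,V,U .
\label{eq:common}
\end{equation}
For $t\equiv1\pmod m$ the pools $V$ and $U$ are instead \emph{reset}:
\begin{equation}
V_S=\theta_1\langle g_J(F)\rangle+\theta_2Y,\qquad
U_S=V_S+c\,\langle g_J(U)-g_J(V)\rangle .
\label{eq:reset}
\end{equation}
Here $V_S$ in the second equation abbreviates the right side of the first. The last layer has only one set $S$, and its pair is the output.
\end{itemize}
A module of generation $0$ consists of a reference, a latch, and one pair carried by (\ref{eq:carry}). This pair starts in layer $1$ from $U=cJ(z-z_0)$, $V=0$. Here $z$ is the active fraction of an input group common to all these modules, and $z_0=f(0)$ is supplied by a pool without input. In every rule the absolute values of the coefficients of the $g_J$ and of $Y$ sum to at most $1$, so the bounds on the weights are respected.

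The following two lemmas are proved in the appendix.

\begin{lemma}\label{lem:ref}
As $a\to0$,
\[
\Prob(\text{good})\ge\e^{-(\kappa+o(1))M},\qquad \Prob(\text{set})\le\e^{-(\kappa-o(1))M}.
\]
For a good reference, $\lambda_M=y_*+o(1)$ uniformly. In particular its latch is set.
\end{lemma}

\begin{lemma}\label{lem:level}
Let $\mathcal E_j$ be the event that the references of the module and of its child $j$ are good, and that no other child has its latch set. One can choose $n_0$, $t_0$ and the collector, independently of $a$, so that for small $a$ the following holds on $\mathcal E_j$: in all layers of the amplifier, $|V_S-y_I|\le\epsilon$ for every $S\ni j$.
\end{lemma}

\paragraph{The gain.}
Only the pools $U$ depend on $z$, and they are nondecreasing in $z$. At $z=z_0$ we have $U=V$ everywhere, whatever the references do. The derivatives $u=\partial U/\partial z$ at $z_0$ are therefore nonnegative, and in the amplifier they obey
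\[
u_S=c\,\langle g_J'(V)u\rangle\quad\text{at resets},\qquad
u_S=(1-\omega)\langle g_J'(V)u\rangle\quad\text{otherwise}.
\]
The iterated averages describe a random decreasing sequence of sets, which ends in a uniformly distributed child. It ends in $j$ with probability $1/N$, and in that case all its sets contain $j$. We keep only these terms. By Lemma~\ref{lem:level} and (\ref{eq:m}), the derivative $u$ at the output satisfies
\[
u\ge\frac{c_1}{N}\,\e^{\gamma t_1}\,u^{(j)}\qquad\text{on }\mathcal E_j .
\]
Here $u^{(j)}$ is the derivative at the output of child $j$. The constant $c_1>0$ accounts for the first $t_0+1$ layers and does not depend on $a$.

Let $G_s=\E[u\,\mathbf 1_{\text{good}}]$ for a module of generation $s$. Clearly $G_0>0$. Since $N\le2n_0w^{-M}$, Lemma~\ref{lem:ref} and (\ref{eq:choice}) give $N\Prob(\text{set})\to0$. The events $\mathcal E_j$ are disjoint, and the children are independent of each other and of the module's own reference. Summing over $j$ cancels the factor $1/N$, and for small $a$ we get
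\begin{equation}
G_s\ge\tfrac12c_1\e^{\gamma t_1}\,\Prob(\text{good})\,G_{s-1}\ge2G_{s-1},
\label{eq:gain}
\end{equation}
because $\gamma>\kappa$. From here on $a$ is fixed.

Append to a module of generation $R$ one neuron with input $c[g_J(U)-g_J(V)]$, and let $\Psi(z)$ be its firing probability. Then $\Psi$ is $C^1$ and nondecreasing, $0<\Psi<1$, and $\Psi(z_0)=z_0$. Moreover $\Psi'(z_0)$ is at least a positive constant times $G_R$. By (\ref{eq:gain}) we can fix $R$ with $\Psi'(z_0)>1$.

\paragraph{From gain to computation.}
The last step uses von Neumann's multiplexing \cite{neumann}; for the relation between amplification and fault tolerance see also \cite{shutty}. Put $x=z-z_0$ and $\psi(x)=\Psi(z_0+x)-z_0$. Let $x_-<0<x_+$ be the fixed points of $\psi$ nearest to $0$. The iterates of $\psi$ converge to $x_+$ on $(0,x_+]$ and to $x_-$ on $[x_-,0)$, uniformly on compact subsets. These two values represent true and false.

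In place of $x$, the modules of generation $0$ can read $\alpha(x'+x'')+\beta$ from two groups, provided $|\alpha|$ and $|\beta|$ are small. The offset comes from a pool without input. Choose $\alpha<0$ and $\beta$ with
\[
2\alpha x_++\beta<0<\alpha(x_++x_-)+\beta ,
\]
so small that the combination lies in $(x_-,x_+)$ for $x',x''\in\{x_-,x_+\}$. It is then negative exactly if both inputs are true. For small $\epsilon_0>0$, a fixed number of applications of $\psi$ thus turns inputs within $\epsilon_0$ of $x_\pm$ into their NAND, to within $\epsilon_0/2$. By continuity there is $\epsilon_1>0$ such that errors up to $2\epsilon_1$ in each application leave the result within $\epsilon_0$.

Now replace every pool by $P\ge J/a$ neurons with the same input, and divide its outgoing weights by $P$. The resulting network is admissible. The references are unaffected, since they receive nothing from pools. Given its input, the active fraction of each new group has variance at most $1/(4P)$. Induction over the finitely many layers shows that $\Psi$ changes by $O(P^{-1/2})$, uniformly in $z$. Fix $P$ so that the change is below $\epsilon_1$.

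One application of $\psi$ is carried out by $W\ge J/a$ separate copies of this finite network, whose $W$ output neurons form the next group. Given the groups they read, these neurons fire independently. By Hoeffding's inequality the error exceeds $2\epsilon_1$ with probability at most $2\e^{-2\epsilon_1^2W}$.

An input bit is presented by letting one of two groups in layer $0$ fire. One of them weakly excites a group in layer $1$, and the other weakly inhibits it. This gives a small $x$ of the proper sign, which is restored to $x_\pm$ in the same way. There are $O(Q)$ applications of $\psi$ in all, so $W=O(\ln(Q/\varepsilon))$ suffices. This proves part (b). \qed

\section{Conclusions and Outlook}

The sigmoid response found in \cite{claussen} persists in a true Poisson background, and three numbers read off from it, $J_*$, $p_*$ and $L$, determine when information can be processed. To leading order in the synaptic amplitude, no wiring and no use of inhibition improves on Abeles' synfire chain. At the next order the fully connected chain is beaten by networks that exploit their own spontaneous volleys, and (\ref{eq:main}) gives the exact advantage.

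These networks are very large. They show that the bound is sharp and are not proposed as cortical circuits. They also use inhibition, and the constant for purely excitatory networks remains open. The main idealizations are simultaneous volleys, independent backgrounds, and connections between consecutive layers only. Timing jitter and the feedback of volleys on the background are natural next steps.

\section*{Appendix: Stability analysis of the module}

We use a standard fact. If the Jacobian of a $C^1$ map at a fixed point has spectral radius below $1$, then sufficiently small perturbations of the starting point and of every step keep the orbit in any prescribed neighbourhood for all times.

\begin{proof}[Proof of Lemma~\ref{lem:ref}]
For a good reference, the deficit of the latch starts at $o(1)$ and obeys $d\mapsto(1-\omega)D(d)+o(1)$. It therefore remains $o(1)$.

By (\ref{eq:choice}), $\lambda_t\le y_1$ implies $\lambda_{t+1}\le y_1$. A set latch thus exceeds $y_1$ at all the times $\ell,2\ell,\dots$ up to $M$. Reference and latch form a network with nonnegative weights. Lemma~\ref{lem:ext} and the Markov property give
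\[
\Prob(\text{set})\le\exp\bigl(\lfloor M/\ell\rfloor(C/\sqrt a-\kappa'\ell)\bigr)
\]
for every $\kappa'<\kappa$ and small $a$. This is the upper bound.

For the lower bound we change the measure. Fix $b\in(0,1)$. Under $\tilde\Prob$, let the reference neurons fire with probability $y_*/J$ in layer $0$, and with probability $\tilde p_t=(by_*+(1-b)Y_t)/J$ in layer $t\ge1$. Then $e_t=Y_t-y_*$ is centred, and $e_{t+1}$ equals $(1-b)e_t$ plus conditionally centred binomial noise. Hoeffding's lemma gives $\tilde\E\exp(se_t)\le\exp(s^2aJ/(8b))$, and hence
\[
\tilde\E e_t^2\le\frac{aJ}{4b},\qquad\tilde\E e_t^4=O(a^2),\qquad
\tilde\Prob(|e_t|>a^{1/4})\le2\e^{-2b/(J\sqrt a)} .
\]
Since $M=O(a^{-2})$, we have $\tilde\Prob(\text{good})\to1$.

We next bound the relative entropy $\mathcal H$ of $\tilde\Prob$ with respect to $\Prob$. Layer $0$ contributes $O(K)=o(M)$. The relative entropy of Bernoulli laws with parameters $p,p'$ is at most $(p-p')^2/(2\min v(1-v))$, where $v$ ranges between $p$ and $p'$. Since $g'(y_*)=1$,
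\[
J\bigl(\tilde p_t-f(Y_t)\bigr)=\delta p_*-be_t+O(e_t^2+\delta|e_t|).
\]
On $|e_t|\le a^{1/4}$ both probabilities tend to $p_*$. The complementary event contributes $O(K)$ times its probability, which is $o(1)$. Using $K/J^2=(1+o(1))/(aJ_*)$ and $\tilde\E e_t=0$, we find that each layer $t\ge1$ contributes at most
\[
\frac{\delta^2p_*^2+b^2\,\tilde\E e_t^2}{2aJ_*p_*(1-p_*)}+o(1)
\le\kappa+\frac{b}{8p_*(1-p_*)}+o(1).
\]
The entropy inequality $\ln\Prob(\text{good})\ge-(\mathcal H+\ln2)/\tilde\Prob(\text{good})$ now gives the lower bound, since $b$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:level}]
Call a set \emph{marked} if it contains $j$. An unmarked set has no marked subsets. Among the subsets of a marked set in step $t$, the marked ones make up the fraction $n_{t-1}/n_t$, which differs from $w$ by at most $1/n_0$.

Suppose for the moment that this fraction is $w$, that $J=J_*$, and that $Y=y_*$. The common rule (\ref{eq:common}) then acts on the deficits $(d,d')$ of unmarked and marked pools as
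\begin{equation}
(d,d')\mapsto(1-\omega)\bigl(D(d),\ wD(d')+(1-w)D(d)\bigr).
\label{eq:pair}
\end{equation}
This map has the fixed point $(0,d_F)$. The Jacobian there is triangular, with eigenvalues $1-\omega$ and $(1-\omega)wD'(d_F)$, both in $(0,1)$. If $F$ has these deficits, the reset (\ref{eq:reset}) gives $V$ the deficits
\[
\bigl(2cy_*,\ 2cy_*+\theta_1wD(d_F)\bigr)=(d_u,d_I).
\]
By (\ref{eq:const}) this is also a fixed point of (\ref{eq:pair}).

On $\mathcal E_j$ the true rules differ from these by $O(1/n_0)+o(1)$. They are monotone, so the largest and smallest deficits within each class are bounded by perturbed orbits of the same maps. By stability, $F$ stays near $(0,d_F)$ throughout. The pools $V$ are reset every $m$ steps, so for them continuity suffices. Hence there is $\epsilon'>0$ such that the claim holds for small $a$, provided $n_0>1/\epsilon'$ and $F$ starts within $\epsilon'$ of $(0,d_F)$. Fix such an $n_0$.

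It remains to build a collector that produces this starting point. It has $t_0=2r+2$ layers. In the following description we let $a\to0$ at fixed $r$, and then take $r$ large.
\begin{itemize}
\item[(i)] The latch of each child is continued for $r$ layers by $\lambda\mapsto g_J(\lambda)$. Latches that are not set start in $[0,y_1]$ and come arbitrarily close to $y_0$. The latch of child $j$ stays at $y_*+o(1)$, by Lemma~\ref{lem:ref}.
\item[(ii)] For each set $S$ of $n_0$ children, one pool receives
\[
(1-\beta_0)Y-\frac{\beta_0}{n_0}\sum_{i\in S}g_J(\lambda^{(i)}).
\]
Its deficit is close to $\beta_0(y_*+y_0)$ if $S$ is unmarked, and close to $\beta_0(y_*+y_0+(y_*-y_0)/n_0)$ if $S$ is marked. Choose $\beta_0\in(0,1)$ so that $d_u$ lies strictly between these two numbers.
\item[(iii)] This pool is continued for $r$ layers by $X\mapsto(1-\omega)g_J(X)+\omega Y$. The middle fixed point of $d\mapsto(1-\omega)D(d)$ is $d_u$. So the deficits come arbitrarily close to $0$ for unmarked sets and to $d_+$ for marked sets.
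\item[(iv)] Finally put $F_S=\theta_0g_J(X_S)+(1-\theta_0)Y$, with $\theta_0=d_F/D(d_+)\in(0,1)$.
\end{itemize}
For $r$ large enough and all small $a$, the deficits of $F$ are within $\epsilon'$ of $(0,d_F)$, as required.
\end{proof}

\end{document}
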